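\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ps}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\Sg}{\mathbb S}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\,{}^t\!}
\newcommand{\e}{\mathbf e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]

\title{A short proof of Matsumoto's theta formula\\
for six points on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto inverted the period map of the curves
$w^3=\prod_{i=1}^6(z-\lambda_i)$, $S_6$-equivariantly, by the cubes of
fifteen theta constants. We deduce his theorem, with all signs and on the
whole ball, from Riemann's theorem on the theta divisor. Neither the
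transformation formula of theta functions nor the determination of the
monodromy group is needed.
\end{abstract}

\section{Introduction}

Six distinct points $\lambda_1,\dots,\lambda_6$ of $\Ps^1$ determine a curve
of genus four,
$$C(\lambda):\ w^3=\prod_{i=1}^6(z-\lambda_i).$$
The periods of $dz/w$ give a map $\psi$ from the configuration space
$\Lambda$ of the six points to a quotient $\B^3/\Gamma(1-\w)$ of the
three-dimensional complex ball. Products of differences of the $\lambda_i$
give an embedding $\iota$ of $\Lambda$ in $\Ps^{14}$, whose image has closure
$Y$. Matsumoto \cite[Theorem 6.1]{Mat} proved that the cubes of fifteen
explicit theta constants define a map $\Theta$ for which the diagram
\begin{equation}\label{diagram}
\begin{array}{ccc}
\Lambda&\overset{\psi}{\longrightarrow}&\B^3/\Gamma(1-\w)\\[4pt]
{\scriptstyle\iota}\big\downarrow&\swarrow{\scriptstyle\Theta}&\\[4pt]
Y&&
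\end{array}
\end{equation}
is commutative and $S_6$-equivariant.

In this paper we give a shorter proof of this result (Theorem \ref{main}).
The proof in \cite{Mat} starts from explicit reflections generating the
monodromy group, and computes their action on theta constants by the
transformation formula. It labels $81$ characteristics, evaluates three
theta quotients along tabulated paths, and uses the group action to produce
the linear and cubic equations of $Y$.

We rewrite the theta functions as series $f_v$, $v\in\F_3^4$, which are
permuted by translations \emph{with a factor independent of $v$}. No roots of
unity then have to be tracked, and the signs in Matsumoto's list turn out to
be the signs of permutations. A parity argument locates the zeros of $f_0$.
After this, one evaluation, valid for every ordering of the six points,
gives $\Theta\circ\psi=\iota$. Invariance, equivariance and the equations of
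$Y$ are consequences of this identity instead of steps towards it. Apart from
the basic theory of compact Riemann surfaces, the only result we quote is
Riemann's theorem (Fact \ref{riemann}).

Expressions of branch points of such curves by theta constants go back to
Picard \cite{Pic}, Shiga \cite{Shi} and Gonz\'alez-Diez \cite{Gon}. The
Thomae formula for cyclic coverings \cite{BR,Nak,EF,MT} concerns sixth or
higher powers of our theta constants, so it leaves the signs of the cubes
open. Borcherds products on the same ball are studied in \cite{Kon,FS}.
The following ideas are borrowed. Evaluating a theta quotient at branch
points, and fixing its constant by a limit equal to $-1$, is Matsumoto's
device \cite[\S6]{Mat}. Non-special divisors supported on branch points are
the basis of \cite{BR,Nak,EF}. Riemann's constant is found from its
invariance under the covering automorphism in \cite[\S3.2]{MT}, there by
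means of the transformation formula. The product in Proposition \ref{free}
comes from the classical proof of Lefschetz's embedding theorem
\cite[Chapter II, \S1]{Mum}. Sections 2--4 set up the objects of \cite{Mat};
the assertions there are known, and we prove those that we use.

\section{Configuration space $\Lambda$}

Let $\Lambda$ be the space of ordered sextuples of distinct points of
$\Ps^1$ modulo $PGL_2(\C)$. We represent its points by finite $\lambda_i$ and
put $\lambda\la ij\ra=\lambda_j-\lambda_i$. Throughout,
$\{i,j,k,l,m,n\}=\{1,\dots,6\}$. The map
$$\iota:\Lambda\to\Ps^{14},\qquad
y_{\la ij;kl;mn\ra}=\lambda\la ij\ra\lambda\la kl\ra\lambda\la mn\ra,$$
has one coordinate for each partition of the six letters into pairs, written
with $i<j$, $k<l$, $m<n$. It is an embedding, because every cross-ratio is,
up to sign, a quotient of two coordinates. The closure $Y$ of its image is a
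projective variety. The group $S_6$ acts on $\Lambda$ by
$(\sigma\lambda)_i=\lambda_{\sigma^{-1}(i)}$, and on $\Ps^{14}$ by the signed
permutations of coordinates that make $\iota$ equivariant.

Let $\varepsilon(ij;kl;mn)$ be the sign of the permutation $(i,j,k,l,m,n)$.
The product $\varepsilon(ij;kl;mn)\,y_{\la ij;kl;mn\ra}$ depends only on the
partition, and not on the order in which it is written.

\section{Period matrix of $C$}

Put $C=C(\lambda)$, $\w=e^{2\pi\sqrt{-1}/3}$, $\rho(z,w)=(z,\w w)$ and
$P_i=(\lambda_i,0)$. Let $D$ be the divisor class of a fibre of $z$, so that
$D\sim3P_i$. The holomorphic $1$-forms are the sum of two eigenspaces of
$\rho$:
\begin{equation}\label{forms}
\C\,\frac{dz}{w}\qquad\text{and}\qquad
\Big\{\,q(z)\frac{dz}{w^2}\ \Big|\ \deg q\le2\,\Big\}.
\end{equation}
The divisor of $dz/w$ is $P_1+\dots+P_6$, and that of $dz/w^2$ is twice the
fibre over $\infty$. Thus $2D$ is canonical. Since $1+\rho+\rho^2$ kills the
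holomorphic forms, we can make $H_1(C,\Z)$ a $\Z[\w]$-module by letting $\w$
act as $\rho^{-1}$. Integration is then linear for the first space in
(\ref{forms}) and conjugate linear for the second.

Let $H=\mathrm{diag}(H_1,\dots,H_4)=\mathrm{diag}(1,1,1,-1)$. A
\emph{marking} is a basis $A_1,\dots,A_4,B_1,\dots,B_4$ of $H_1(C,\Z)$ with
$$A_r\cdot A_s=B_r\cdot B_s=0,\qquad B_r\cdot A_s=\delta_{rs},\qquad
\rho B_r=H_rA_r .$$
As $B_r=H_r\w A_r$, it is determined by the column $A=\tr(A_1,\dots,A_4)$.
Let $\varphi$ be the row of holomorphic forms whose $B$-periods are $I_4$,
and let $\Omega$ be the matrix of its $A$-periods, a point of the Siegel upper
half space $\Sg^4$. Let $x$ be the column of $A$-periods of $dz/w$. Put
$$\B^3=\{x\in\Ps^3\mid\tr\bar xHx<0\},\qquad
\jmath(x)=\w H-\sqrt{-3}\,\frac{x\tr x}{\tr xHx}.$$

\begin{proposition}\label{period}
The map $\jmath$ sends $\B^3$ holomorphically into $\Sg^4$. For every marking,
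$x\in\B^3$ and $\Omega=\jmath(x)$.
\end{proposition}

\begin{proof}
The columns $a,b$ of $A$- and $B$-periods of a holomorphic form satisfy
$a=\Omega b$. In the two spaces (\ref{forms}) we have $b=\w Ha$ and
$b=\w^2Ha$ respectively. So $\Omega H$ acts as $\w^2$ on $\C x$ and as $\w$ on
a complement. These eigenspaces are orthogonal for the bilinear form $H$,
because $H\Omega H$ is symmetric. Hence $\tr xHx\ne0$ and $\Omega=\jmath(x)$.

For any $x$ with $\tr xHx\neq0$, write a vector as $b=H(sx+y)$ with
$\tr xHy=0$. Then $\jmath(x)b=\w^2sx+\w y$, whence
$$\tr\bar b\,(\mathrm{Im}\,\jmath(x))\,b
=\tfrac{\sqrt3}{2}\big(\tr\bar yHy-|s|^2\tr\bar xHx\big).$$
Positivity of this form forces $x\in\B^3$. Conversely, let $x\in\B^3$. Then
$|x_1^2+x_2^2+x_3^2|<|x_4|^2$, so $\tr xHx\ne0$. The form is positive because
$y$ is Hermitian-orthogonal to the negative vector $\bar x$.
\end{proof}

We identify the Jacobian
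$J=H_1(C,\R)/H_1(C,\Z)=\C^4/(\Z^4\Omega+\Z^4)$ with the group of divisor
classes of degree zero.

\section{Markings and the period map}

Put
$$\Gamma=\{g\in GL_4(\Z[\w])\mid\tr\bar gHg=H\},\quad
\Gamma(1-\w)=\{g\in\Gamma\mid g\equiv I_4\bmod(1-\w)\}.$$
The markings are exactly the $\Z[\w]$-bases $A$ in which the Hermitian form
$(\w c)\cdot c'-(c\cdot c')\w$ on $H_1(C,\Z)$ has matrix $H$. So any two
markings differ by an element of $\Gamma$, acting by $A\mapsto gA$,
$x\mapsto gx$.

Consider the six vectors
$$\begin{array}{lll}
\nu_1=(-1,0,0,-1),&\nu_3=(0,-1,0,0),&\nu_5=(0,0,-1,1),\\
\nu_2=(1,0,0,-1),&\nu_4=(0,1,0,0),&\nu_6=(0,0,1,1).
\end{array}$$
Their sum is zero, and their differences span $\F_3^4=\Z^4/3\Z^4$. Call a
marking \emph{adapted} to $\lambda$ if, for all $i,j$,
\begin{equation}\label{adapted}
P_i-P_j=\frac{\w-1}{3}(\nu_i-\nu_j)A
=-\frac13(\nu_i-\nu_j)(\Omega-H)\quad\text{in }J.
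\end{equation}
(The second equality holds for every marking.)

\begin{proposition}\label{markings}
The markings adapted to $\lambda$ form one orbit of $\Gamma(1-\w)$.
\end{proposition}

\begin{proof}
Draw four disjoint figure eights $\beta_1,\dots,\beta_4$ in the $z$-plane,
such that $\beta_r$ winds around $\lambda_i$ exactly $(\nu_i)_r$ times. For
real $\lambda_1<\dots<\lambda_6$, the first three surround the consecutive
pairs; the fourth has $\beta_1$ in its left lobe and $\beta_3$ in its right
lobe, and passes above $\beta_2$. For other $\lambda$, move this picture by an
isotopy.

Each $\beta_r$ lifts to a closed curve $B_r$; put $A_r=H_r\rho B_r$. Curves
with different indices are disjoint. The curves $B_r$ and $\rho B_r$ meet
once, over the crossing of $\beta_r$. The sign is $+1$ if each lobe contains
one branch point, and $-1$ if each contains two. So we have a marking. For
suitable lifts it is the one in \cite[Figure 1]{Mat}.

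Let $\gamma$ be a path from $P_j$ to $P_i$. Holomorphic forms integrate to
zero over $(1+\rho+\rho^2)\gamma$, so $P_i-P_j=c/3$ for the cycle
$c=3\gamma-(1+\rho+\rho^2)\gamma$. Projecting to the $z$-plane, we get
$$B_r\cdot c\equiv H_rA_r\cdot c\equiv-\beta_r\cdot z(\gamma)
=-(\nu_i-\nu_j)_r\pmod 3 .$$
Since $c=\sum_r\big((B_r\cdot c)A_r-(A_r\cdot c)B_r\big)$, this is
(\ref{adapted}).

Finally, $3$ is a unit times $(1-\w)^2$. So $gA$ is also adapted if and only
if $(\nu_i-\nu_j)(g-I_4)\equiv0\bmod(1-\w)$ for all $i,j$, that is, if and
only if $g\in\Gamma(1-\w)$.
\end{proof}

The \emph{period map} $\psi:\Lambda\to\B^3/\Gamma(1-\w)$ sends $\lambda$ to
the class of $x$ for an adapted marking. Both sides of (\ref{adapted}) are
$3$-torsion points, so the condition persists when $\lambda$ moves. Thus
$\psi$ has holomorphic local branches with values in $\B^3$, and it is the map
obtained in \cite{Mat} by continuing the marking above.

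For $\sigma\in S_6$, let $g_\sigma\in\Gamma$ carry a marking adapted to
$\lambda$ to one adapted to $\sigma\lambda$. This means that
$$(\nu_i-\nu_j)g_\sigma\equiv\nu_{\sigma^{-1}(i)}-\nu_{\sigma^{-1}(j)}
\bmod(1-\w),$$
a condition which does not involve $\lambda$ and which determines $g_\sigma$
modulo $\Gamma(1-\w)$. We obtain an action of $S_6$ on $\B^3/\Gamma(1-\w)$
with $\psi(\sigma\lambda)=g_\sigma\psi(\lambda)$. It is the action used in
\cite{Mat}, since the monodromy of a braid inducing $\sigma$ is one choice of
$g_\sigma$.

\section{Riemann theta constants}

Write $\e(t)=e^{2\pi\sqrt{-1}\,t}$. For a row vector $p$, write
$M[p]=pM\tr p$ and $|p|=\sum_rp_r$. For $\Omega\in\Sg^4$ and $u\in\C^4$, the
theta function with characteristics $a,b$ is
$$\vartheta_{a,b}(u,\Omega)=\sum_{p\in\Z^4}
\e\big(\tfrac12\Omega[p+a]+(p+a)\tr(u+b)\big).$$
The fifteen theta constants are
$\vartheta(ij;kl;mn)=\vartheta_{\mu/6,-\mu H/6}(0,\Omega)$, with $\mu$ as in
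the following table. (The list in \cite[\S5]{Mat} has $\pm\mu$; both signs give
the same constant.) The sign shown is $\varepsilon(ij;kl;mn)$.
{\small
$$\begin{array}{clc|clc}
12;34;56&(-3,-3,-3,1)&+&14;26;35&(1,1,-1,-1)&+\\
12;35;46&(3,1,1,-3)&-&15;23;46&(1,1,-1,1)&-\\
12;36;45&(3,1,-1,-3)&+&15;24;36&(1,-1,-1,1)&+\\
13;24;56&(1,1,3,-3)&-&15;26;34&(1,3,1,-3)&-\\
13;25;46&(1,-1,1,-1)&+&16;23;45&(1,1,1,1)&+\\
13;26;45&(1,-1,-1,-1)&-&16;24;35&(1,-1,1,1)&-\\
14;23;56&(1,-1,3,-3)&+&16;25;34&(1,3,-1,-3)&+\\
14;25;36&(1,1,1,-1)&-&&&
\end{array}$$}

For $\xi\in\Z^4$, let $\chi(\xi)=\pm1$ if
$\xi_1\xi_2\xi_3\xi_4\equiv\pm1\bmod4$, and let $\chi(\xi)=0$ if this product
is even. Then $\chi(-\xi)=\chi(\xi)$ and $\chi(\xi+2p)=(-1)^{|p|}\chi(\xi)$.
All we need from the table is that each entry satisfies
\begin{equation}\label{table}
\begin{gathered}
\mu\equiv\nu_i+\nu_j-\nu_k-\nu_l\bmod3,\\
\chi(\mu)=\varepsilon(ij;kl;mn),\qquad H[\mu]\equiv2\bmod24 .
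\end{gathered}
\end{equation}

Put $\tau=\Omega-H$. For $v\in\F_3^4$ define
$$f_v(u)=\sum_{\xi\equiv v\bmod3}\chi(\xi)\,
\e\Big(\frac{\tau[\xi]}{72}+\frac{\xi\tr u}{6}\Big).$$

\begin{proposition}\label{series}
For $p\in\Z^4$, and for $\mu\in\Z^4$ with odd entries,
\begin{align}
\vartheta_{\mu/6,-\mu H/6}(u,\Omega)&=\chi(\mu)\,\e(-H[\mu]/72)\,f_\mu(u),
\label{compare}\\
f_v(-u)&=f_{-v}(u),\label{even}\\
f_v(u+p)&=(-1)^{|p|}\,\w^{-v\tr p}\,f_v(u),\label{shift1}\\
f_v(u-p\tau/3)&=(-1)^{|p|}\,\e\big(p\tr u/3-\tau[p]/18\big)\,f_{v+p}(u).
\label{shift2}
\end{align}
\end{proposition}

\begin{proof}
In the theta series put $\xi=6p+\mu$, and use
$H[\xi]-2\xi H\tr\mu=36H[p]-H[\mu]$ and $\e(H[p]/2)=\chi(\mu)\chi(\xi)$.
This gives (\ref{compare}). For (\ref{even}), replace $\xi$ by $-\xi$. For
(\ref{shift1}), note that $\e(\xi\tr p/6)=(-1)^{|p|}\w^{-\xi\tr p}$ when the
entries of $\xi$ are odd. For (\ref{shift2}), complete the square and sum over
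$\xi-2p$, which is congruent to $v+p$.
\end{proof}

By (\ref{shift1}) and (\ref{shift2}), each $(f_v/f_{v'})^3$ is periodic for
the lattice $\Z^4\tau+\Z^4=\Z^4\Omega+\Z^4$. Put
$$T(ij;kl;mn)=f_v(0)^3,\qquad v=\nu_i+\nu_j-\nu_k-\nu_l .$$
This depends only on the partition. Indeed, since $\sum\nu_i=0$, permuting the
three pairs changes $v$ modulo $3$ at most by a sign, and $f_{-v}(0)=f_v(0)$.
By (\ref{table}) and (\ref{compare}),
\begin{equation}\label{sign}
\vartheta^3(ij;kl;mn)=\e(-1/12)\,\varepsilon(ij;kl;mn)\,T(ij;kl;mn).
\end{equation}

The next proposition is used only to define $\Theta$ outside the image of
$\psi$.

\begin{proposition}\label{free}
For every $\Omega\in\Sg^4$, some $f_v(0)$ is nonzero.
\end{proposition}

\begin{proof}
The entire function
$G(u)=\sum_{\xi\in\Z^4}\chi(\xi)\,\e(\tau[\xi]/24+\xi\tr u/6)$ is a nonzero
Fourier series. Multiply three copies, with summation indices
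$\xi,\xi',\xi''$, and put $\eta=\xi-\xi''$, $\eta'=\xi'-\xi''$,
$\zeta=\xi+\xi'+\xi''$. When the indices have odd entries,
$\chi(\xi)\chi(\xi')\chi(\xi'')=\chi(\zeta)$. Moreover
$$3(\tau[\xi]+\tau[\xi']+\tau[\xi''])=\tau[\zeta]+Q,\qquad
Q=\tau[\eta]+\tau[\eta']+\tau[\eta-\eta'].$$
Summing first over $\zeta\equiv\eta+\eta'\bmod3$, we get
$$G(u)G(u')G(-u-u')=\sum_{\eta,\eta'\in2\Z^4}
\e\Big(\frac{Q}{72}+\frac{\eta\tr u+\eta'\tr u'}{6}\Big)f_{\eta+\eta'}(0).$$
The left side is not identically zero.
\end{proof}

\section{The inverse of the period map}

In the two propositions below, $\Omega$ is the period matrix of $C(\lambda)$
for an adapted marking, and $W$ is the set of effective divisor classes of
degree three.

\begin{proposition}\label{zeros}
The divisor of $f_0$ on $J$ is $W-D$. For distinct $i,j,k$, the multi-valued
function $P\mapsto f_{\nu_i-\nu_j}\big(\int_{P_k}^P\varphi\big)$ on $C$ has
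divisor $2P_i+P_j+P_k$.
\end{proposition}

\begin{proposition}\label{ratio}
The numbers $T(ij;kl;mn)$ are nonzero, and for every ordering of the six
letters
$$\frac{T(il;jk;mn)}{T(ik;jl;mn)}
=-\frac{\lambda\la il\ra\,\lambda\la jk\ra}{\lambda\la ik\ra\,\lambda\la jl\ra}.$$
\end{proposition}

From these we shall obtain Matsumoto's theorem.

\begin{theorem}\label{main}
The fifteen functions $\vartheta(ij;kl;mn)(\jmath(x))$ have no common zero on
$\B^3$. The formula
$$x\mapsto[\dots,y_{\la ij;kl;mn\ra},\dots]
=[\dots,\vartheta^3(ij;kl;mn)(\jmath(x)),\dots]$$
defines a holomorphic map $\Theta:\B^3/\Gamma(1-\w)\to Y$, and the diagram
{\rm(\ref{diagram})} is commutative and $S_6$-equivariant.
\end{theorem}

The proofs rest on Riemann's theorem, in the following form; see
\cite[Theorem 1.1]{Fay} or \cite[Chapter II, \S3]{Mum}.

\begin{fact}\label{riemann}
Let $\vartheta=\vartheta_{0,0}$ be the theta function of a compact Riemann
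surface of genus $g$ with a symplectic homology basis. There is a divisor
class $\Delta$, with $2\Delta$ canonical, having the following properties.

{\rm(1)} The divisor of $\vartheta$ on the Jacobian is the set of effective
classes of degree $g-1$, translated by $-\Delta$.

{\rm(2)} Let $N$ be an effective divisor of degree $g$ on which no nonzero
holomorphic $1$-form vanishes. Then $P\mapsto\vartheta(N-P-\Delta)$ has
divisor $N$.
\end{fact}

\begin{proof}[Proof of Proposition \ref{zeros}]
As $2D$ is canonical, $D-\Delta$ is a half period $a\Omega+b$. So $W-D$ is the
divisor of $\vartheta_{a,b}$. Its multiplicity at a half period $a'\Omega+b'$
is the order of $\vartheta_{a+a',b+b'}$ at $0$, which is congruent to
$4(a+a')\tr(b+b')$ modulo $2$.

The automorphism $\rho$ preserves $W-D$, and it permutes the half periods
$A_r/2$, $B_r/2$, $(A_r+B_r)/2$ cyclically. The multiplicities at these three
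points are therefore equal. With $s=2a_r$ and $t=2b_r$, this gives
$$(s+1)t\equiv s(t+1)\equiv(s+1)(t+1)\pmod2 ,$$
so $s$ and $t$ are odd. Hence $a\equiv b\equiv(\frac12,\dots,\frac12)\bmod\Z^4$.
By (\ref{compare}) with $\mu=(3,3,3,3)$, the function $\vartheta_{a,b}$ is a
nonzero constant times $f_0$. This proves the first assertion.

Put $N=2P_i+P_j+P_k$. The space of holomorphic forms vanishing on $N$ is
stable under $\rho$, so it is spanned by forms in the two spaces
(\ref{forms}). It is zero, because $dz/w$ has only a simple zero at $P_i$, and
a nonzero $q$ of degree at most two cannot vanish at
$\lambda_i,\lambda_j,\lambda_k$. Now use (\ref{adapted}), (\ref{shift2}), the
evenness of $f_0$, and $D\sim3P_i$. Up to nowhere vanishing factors, our
function equals
$$f_0(P-P_k+P_i-P_j),\qquad f_0(N-P-D),\qquad\vartheta(N-P-\Delta).$$
By Fact \ref{riemann}\,(2), its divisor is $N$.
\end{proof}

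\begin{proof}[Proof of Proposition \ref{ratio}]
Put $v=\nu_i-\nu_j$ and $u(P)=\int_{P_k}^P\varphi$. The function
$$F(P)=\Big(\frac{f_v(u(P))}{f_{-v}(u(P))}\Big)^3$$
is single-valued and meromorphic on $C$. By Proposition \ref{zeros}, its
divisor is
$$3(2P_i+P_j+P_k)-3(P_i+2P_j+P_k)=3P_i-3P_j .$$
Let $t$ be a local coordinate at $P_k$, and take the branch of $u$ vanishing
there. Then $f_v(u)=ct+O(t^2)$ with $c\neq0$, and so
$f_{-v}(u)=f_v(-u)=-ct+O(t^2)$. Hence $F(P_k)=-1$, and
$$F=-\frac{(z-\lambda_i)(\lambda_k-\lambda_j)}{(z-\lambda_j)(\lambda_k-\lambda_i)} .$$
At $P=P_l$, neither $f_v(u)$ nor $f_{-v}(u)$ vanishes, and
$u=-(\nu_l-\nu_k)\tau/3$ in $J$ by (\ref{adapted}). The factor in
(\ref{shift2}) is the same for $v$ and $-v$, so
$$F(P_l)=\frac{f_{\nu_i+\nu_l-\nu_j-\nu_k}(0)^3}{f_{\nu_j+\nu_l-\nu_i-\nu_k}(0)^3}
=\frac{T(il;jk;mn)}{T(ik;jl;mn)},$$
with nonzero numerator and denominator. Compare the last two displays.
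\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be the period vector of a marking adapted to $\lambda$. By
Proposition \ref{ratio}, the nonzero number
$$\frac{T(ij;kl;mn)}{\varepsilon(ij;kl;mn)\,
\lambda\la ij\ra\lambda\la kl\ra\lambda\la mn\ra}$$
is unchanged when two letters of different pairs are exchanged. It is
therefore the same for all fifteen partitions. By (\ref{sign}),
\begin{equation}\label{key}
[\dots,\vartheta^3(ij;kl;mn)(\jmath(x)),\dots]=\iota(\lambda).
\end{equation}
Let $U\subset\B^3$ be the set of all such $x$, as $\lambda$ varies. By
(\ref{key}), the local branches of $\psi$ are injective holomorphic maps
between threefolds. So $U$ is open and nonempty.

Next we show that $f_v(0)$ vanishes on $\jmath(U)$ unless $v$ has the form
$\nu_i+\nu_j-\nu_k-\nu_l$. Write $v=\sum c_i\nu_i$ in $\F_3^4$, with
$c_i\in\{0,1,2\}$ and $\sum c_i=3d$ for an integer $d$. By (\ref{adapted}),
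$-v\tau/3=\sum c_iP_i-dD$ in $J$. If $d\le1$, this point lies in $W-D$, and
$f_v(0)=0$ by (\ref{shift2}) and Proposition \ref{zeros}. Adding $0$, $1$ or
$2$ to all the $c_i$ modulo $3$ gives three expressions of $v$, whose values
of $d$ add up to $6$. If none has $d\le1$, all have $d=2$. Adding $1$ changes
$\sum c_i$ by $6-3\#\{i\mid c_i=2\}$, so each of $0,1,2$ then occurs twice
among the $c_i$. This means that $v=\nu_i+\nu_j-\nu_k-\nu_l$.

By the identity theorem, all the other $f_v(0)$ vanish on the whole of
$\jmath(\B^3)$. Proposition \ref{free} now shows that the fifteen theta
constants have no common zero. They define a holomorphic map
$\tilde\Theta:\B^3\to\Ps^{14}$. For $x\in U$, equation (\ref{key}) and
Section 4 give
$$\tilde\Theta(x)\in Y,\qquad
\tilde\Theta(gx)=\tilde\Theta(x)\quad(g\in\Gamma(1-\w)),\qquad
\tilde\Theta(g_\sigma x)=\sigma\tilde\Theta(x)\quad(\sigma\in S_6).$$
By the identity theorem again, these hold on $\B^3$. So $\tilde\Theta$
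descends to an equivariant map $\Theta$ into $Y$, and (\ref{key}) says that
$\Theta\circ\psi=\iota$.
\end{proof}

In particular, $\psi$ is an isomorphism onto its image, with inverse
$\iota^{-1}\circ\Theta$. The homogeneous relations among the fifteen cubes are
exactly the equations of $Y$. For
$\lambda=(\infty,0,1,\ell_1,\ell_2,\ell_3)$ we recover the formulas of
\cite[Proposition 6.1]{Mat}:
$$\ell_1=\frac{\vartheta^3(13;24;56)}{\vartheta^3(14;23;56)},\qquad
\ell_2=\frac{\vartheta^3(13;25;46)}{\vartheta^3(15;23;46)},\qquad
\ell_3=\frac{\vartheta^3(13;26;45)}{\vartheta^3(16;23;45)}.$$

\begin{thebibliography}{Mum}
\bibitem[BR]{BR} M. Bershadsky and A. Radul, Fermionic fields on
$Z_N$-curves, \emph{Comm. Math. Phys.} \textbf{116} (1988), 689--700.

\bibitem[EF]{EF} A. Eisenmann and H. M. Farkas, An elementary proof of
Thomae's formulae, \emph{Online J. Anal. Comb.} \textbf{3} (2008).

\bibitem[Fay]{Fay} J. D. Fay, \emph{Theta functions on Riemann surfaces},
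Lecture Notes in Math. 352, Springer, 1973.

\bibitem[FS]{FS} E. Freitag and R. Salvati Manni, A three dimensional ball
quotient, arXiv:1201.0131.

\bibitem[Gon]{Gon} G. Gonz\'alez-Diez, Loci of curves which are prime Galois
coverings of $\Ps^1$, \emph{Proc. London Math. Soc.} (3) \textbf{62} (1991),
469--489.

\bibitem[Kon]{Kon} S. Kond\=o, The Segre cubic and Borcherds products,
arXiv:1110.1126.

\bibitem[Mat]{Mat} K. Matsumoto, Theta constants associated with the cyclic
triple coverings of the complex projective line branching at six points,
\emph{Publ. Res. Inst. Math. Sci.} \textbf{37} (2001), 419--440. Numbering
refers to arXiv:math/0008025.

\bibitem[MT]{MT} K. Matsumoto and T. Terasoma, Degenerations of triple
coverings and Thomae's formula, arXiv:1001.4950.

\bibitem[Mum]{Mum} D. Mumford, \emph{Tata lectures on theta I}, Birkh\"auser,
1983.

\bibitem[Nak]{Nak} A. Nakayashiki, On the Thomae formula for $Z_N$ curves,
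\emph{Publ. Res. Inst. Math. Sci.} \textbf{33} (1997), 987--1015.

\bibitem[Pic]{Pic} E. Picard, Sur des fonctions de deux variables
ind\'ependantes analogues aux fonctions modulaires, \emph{Acta Math.}
\textbf{2} (1883), 114--135.

\bibitem[Shi]{Shi} H. Shiga, On the representation of the Picard modular
function by $\theta$ constants I--II, \emph{Publ. Res. Inst. Math. Sci.}
\textbf{24} (1988), 311--360.
\end{thebibliography}

\end{document}
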